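# Sharp bounds on the shadowing of parton distributions in nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sea-quark and gluon shadowing is usually predicted one model at a time. We bound it over the whole class of coupled-channel multiple-scattering models. For nuclei of equal uniform density, and in an explicit range covering oxygen and lead, we prove that the one-cross-section Glauber formula gives the least shadowing of the light nucleus compatible with that of the heavy one. The number of channels, their couplings and their coherence lengths are arbitrary, and real parts enter through one explicit factor. For long coherence lengths, we obtain optimal upper and lower bounds, which hold also for Woods–Saxon densities. As an illustration, a gluon ratio of 0.61 in lead and a diffractive cross section $\sigma_2\le30$ mb confine the oxygen ratio to 0.78–0.85. We also discuss $Q^2$ evolution and the deuteron.

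## I. INTRODUCTION

Parton distributions in nuclei have been known to differ from those in the nucleon since the EMC measurement [1]. In 1998, Kumano and Umekawa [2] combined $Q^2$ rescaling with parton recombination to predict sea-quark and gluon ratios for helium, carbon, calcium and tin. They found substantial shadowing at small $x$. A calculation in one model, however, cannot show which of its predictions would survive a change of model.

Several other descriptions are available today [3]. Gribov's theory [4] underlies the leading-twist approach [5] and the dipole Green-function approach [6]. Recombination is resummed by fan diagrams [7] or by the Balitsky–Kovchegov (BK) equation [8]. Diffraction on the nucleon fixes double scattering, but scattering on three or more nucleons has to be modeled.

Global fits [9,10] constrain the small-$x$ gluon mainly in lead and reach light nuclei by interpolation. At $x\sim10^{-4}$ and $Q^2=100$ GeV$^2$, EPPS21 has about 20% gluon shadowing in oxygen, while three other fits have less than 10% [11]. The nCTEQ26 analysis is consistent with no shadowing in light nuclei [10]. This uncertainty limits the extraction of parton energy loss from oxygen–oxygen collisions [11].

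Two earlier studies are closest to ours. Kopeliovich and Povh [12] proposed an approximate scaling variable relating different nuclei. Kopeliovich, Levin, Potashnikova and Schmidt [13] derived a unitarity limit on how *strong* gluon shadowing can be. We know of no earlier optimal limit on how *weak* it can be in one nucleus, given its value in another.

The purpose of this paper is to derive such limits. The mathematical tools, duality for bounded analytic functions and moment inequalities, are classical [14]. The new elements are their application to shadowing and the two geometrical inequalities that make them work.

Section II defines the class of models. Section III treats structure functions at arbitrary coherence length. Section IV gives two-sided bounds for sea quarks and gluons, and Section V discusses the deuteron. Section VI is a summary. All numerical results are hand evaluations of the formulas shown.

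## II. NUCLEAR MODEL

### A. Multiple scattering

A probe $|0\rangle$ mixes diffractively with hadronic states. It is a virtual photon for $F_2$, and a current coupled to gluons for the gluon distribution, as in Ref. [5]. The number of states is finite but arbitrary. Our bounds do not depend on it, so they pass to continuum limits.

Let $\Sigma$ be the matrix of forward amplitudes on a nucleon, normalized by $\sigma_{\rm tot}=2\,{\rm Re}\,\Sigma_{00}$. Let $q$ be the Hermitian matrix of longitudinal momentum transfers, or inverse coherence lengths. To lowest order in the probe coupling, the hadronic amplitude $\psi$ along the beam coordinate $\ell$ obeys [4]

$$
\frac{d\psi}{d\ell}=-iq\psi-\rho\,(\Sigma_{h0}+\Sigma_{hh}\psi),\qquad \psi(-\infty)=0, \tag{2.1}
$$

where $\rho$ is the nuclear density. The nucleus-to-nucleon ratio, per nucleon, is

$$
R_A=\frac1A\int d^2b\,d\ell\,\rho\,\varphi,\qquad
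\varphi=\frac{{\rm Re}(\Sigma_{00}+\Sigma_{0h}\psi)}{{\rm Re}\,\Sigma_{00}}. \tag{2.2}
$$

Unitarity requires $H=(\Sigma+\Sigma^\dagger)/2\ge0$. Our only further assumption on $\Sigma$ is a limit $\eta$ on the real-to-imaginary ratio of the amplitudes:

$$
|{\rm Im}\,\Psi^\dagger\Sigma\Psi|\le\eta\,\Psi^\dagger H\Psi\quad\text{for all }\Psi,
\qquad \kappa\equiv1+\eta^2 . \tag{2.3}
$$

Pomeron exchange has $\eta\approx0.17$ [5]. The matrices $\Sigma_{hh}$ and $q$ need not commute, and in the Green-function approach they do not.

The leading-twist formula [5] is also included. It is an average over $q$ of one-state models $\Sigma=(1-i\eta)nn^T$, with $n=(n_0,\sqrt{\sigma_3/2})$. These have total weight $\sigma_2/\sigma_3\le1$, where $\sigma_2$ and $\sigma_3$ are the effective cross sections for double and triple scattering. The remaining weight is unshadowed.

If the density is uniform, or if $q=0$, then $\varphi$ depends only on the column density $t$ already traversed. With $T_A(b)=\int\rho\,d\ell$, we then have

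$$
R_A=\int_0^\infty w_A(t)\varphi(t)\,dt,\qquad
w_A(t)=\frac1A\,{\rm area}\{b:T_A(b)>t\}. \tag{2.4}
$$

The function $w_A$ has unit integral, and we write $W_A(t)=\int_t^\infty w_A$.

A uniform sphere, or a spheroid with its axis along the beam, has $w_A=(3/2\tau_A)(1-t^2/\tau_A^2)$ for $t<\tau_A\equiv T_A(0)$. One state with $q=\eta=0$ and cross section $2s$ gives $\varphi=e^{-st}$. This yields the Glauber formula $R_A=K(s\tau_A)$, where

$$
K(z)=\frac{3}{z^3}\left[\frac{z^2}{2}-1+(1+z)e^{-z}\right]. \tag{2.5}
$$

Equation (2.1) is the optical limit and neglects nucleon correlations. Following Ref. [5], we convert to physical ratios by multiplying $1-R_A$ by $(A-1)/A$. This factor is included in all quoted values of the ratios, but not in the equations.

### B. Parton recombination

For $q=\eta=0$, diagonalizing $\Sigma_{hh}$ gives

$$
\varphi(t)=\int_0^\infty e^{-st}\,d\mu(s),\qquad \bar s\equiv\int s\,d\mu=\frac{\sigma_2}{2}, \tag{2.6}
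$$

with a probability measure $\mu$. An eigenvector $e_n$ with eigenvalue $s_n>0$ has weight $|e_n^\dagger\Sigma_{h0}|^2/(s_n\Sigma_{00})$. The remaining weight sits at $s=0$ and is nonnegative because $\Sigma\ge0$. The quantity $\sigma_2$ is measurable on the nucleon: it is $16\pi$ times the forward differential diffractive cross section, divided by $\sigma_{\rm tot}$.

Resummed recombination has the same form. With discretized dipole sizes, the BK equation at thickness $T$ and rapidity $Y$ is

$$
\frac{dS_i}{dY}=\sum_{j,l}k_{ijl}(S_jS_l-S_i),\qquad k_{ijl}\ge0,\qquad S_i(0)=e^{-s_iT}.
$$

Put $k_i=\sum_{j,l}k_{ijl}$. The integral form is

$$
S_i(Y)=e^{-k_iY-s_iT}+\int_0^Y dY'\,e^{-k_i(Y-Y')}\sum_{j,l}k_{ijl}S_j(Y')S_l(Y').
$$

Iteration expresses $S_i$ as a sum of exponentials $e^{-sT}$ with positive coefficients, which is the usual dipole cascade [8]. Any observable $\sum_i c_i(1-S_i)$ with $c_i\ge0$, normalized to its term linear in $T$, therefore satisfies Eqs. (2.4) and (2.6). So does the fan-diagram formula [7], for which $\varphi=(1+ct)^{-2}$. We make no such claim for the truncated Mueller–Qiu equations [15] used in Ref. [2].

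## III. STRUCTURE FUNCTIONS $F_2^A$

Our main result applies to $F_2$ and to any other probe obeying Eqs. (2.1)–(2.3).

**Theorem 1.** *Let $A$ and $B$ be spheres or spheroids of equal uniform density, with $\theta=\tau_A/\tau_B\le1/2$. Put $z_*=\min\{2,\,2/(3\theta)\}$. For all $\Sigma$ and $q$, and every $0<z\le z_*$,*

$$
R_A-\kappa K(\theta z)\le\frac{\theta K'(\theta z)}{K'(z)}\,\big[R_B-\kappa K(z)\big]. \tag{3.1}
$$

*In particular, if $\kappa K(z_*)\le R_B<\kappa$, then*

$$
\boxed{R_A\le\kappa\,K\!\big(\theta\,K^{-1}(R_B/\kappa)\big).} \tag{3.2}
$$

For $\eta=0$ the Glauber formula attains Eq. (3.2), so the bound is optimal. The proof has three steps.

### A. Consequence of unitarity

For ${\rm Re}\,p>0$, define

$$
v=p\int_0^\infty e^{-pt}\psi\,dt,\qquad \Psi=(1,v),\qquad \Pi(p)=\Sigma_{00}+\Sigma_{0h}v .
$$

Equation (2.1) becomes $\Sigma_{h0}+\Sigma_{hh}v=-(p+iq/\rho)v$. Hence

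$$
\Psi^\dagger H\Psi={\rm Re}\,\Pi-|v|^2\,{\rm Re}\,p\le{\rm Re}\,\Pi .
$$

By Eq. (2.3), $\Sigma=H^{1/2}(1+iC)H^{1/2}$ with $C$ Hermitian and $\|C\|\le\eta$. The Schwarz inequality gives

$$
|\Pi|^2\le\kappa H_{00}\,\Psi^\dagger H\Psi\le\kappa H_{00}\,{\rm Re}\,\Pi ,
$$

which is equivalent to $|2\Pi/(\kappa H_{00})-1|\le1$.

Let $g(t)=2\varphi(t)/\kappa-1$ for $t\ge0$, and $g=0$ for $t<0$. Including the jump at $t=0$ in $dg$, we obtain

$$
\Omega(p)\equiv\int e^{-pt}\,dg(t)=\frac{\Pi(p)+\Pi(p^*)^*}{\kappa H_{00}}-1,\qquad |\Omega(p)|\le1 . \tag{3.3}
$$

The function $\Omega$ is rational and bounded in the right half-plane. Thus $dg$ is a multiple of $\delta(t)$ plus an exponentially decaying function, and Eq. (3.3) extends to $p=ik$. Integrating Eq. (2.4) by parts gives

$$
2R_A/\kappa-1=\int W_A\,dg . \tag{3.4}
$$

### B. Comparison of two nuclei

Fix $s=z/\tau_B$. For each nucleus define

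$$
M_A=\tau_A|K'(s\tau_A)|,\qquad V_A(t)=\frac1{M_A}\int_0^\infty u\,e^{-su}\,W_A(t+u)\,du .
$$

Then $(s-\partial_t)^2V_A=W_A/M_A$ and $V_A'(0)=-1$. Moreover, $V_A''$ is a probability density on $[0,\tau_A]$. Its cosine transform

$$
\chi_A(k)=\int_0^{\tau_A}V_A''(t)\cos kt\,dt
$$

is $O(k^{-2})$ at large $k$.

The cusps at $t=0$ cancel in $U(t)=V_A(|t|)-V_B(|t|)$. Therefore $U$ is twice continuously differentiable, and

$$
U(t)=-\frac1\pi\int_{-\infty}^{\infty}\frac{\chi_A-\chi_B}{k^2}\,e^{-ikt}\,dk .
$$

Apply $(s-\partial_t)^2$ and integrate against $dg$. By Eq. (3.4),

$$
\frac{2R_A/\kappa-1}{M_A}-\frac{2R_B/\kappa-1}{M_B}
=-\frac1\pi\int_{-\infty}^{\infty}\frac{\chi_A-\chi_B}{k^2}\,(s+ik)^2\,\Omega(ik)\,dk . \tag{3.5}
$$

We show below that $\chi_A\ge\chi_B$ for all $k$. Since $|\Omega|\le1$, the right side of Eq. (3.5) is then at most

$$
\frac1\pi\int_{-\infty}^{\infty}\frac{\chi_A-\chi_B}{k^2}\,(s^2+k^2)\,dk .
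$$

This value is reached by $\Omega=(p-s)/(p+s)$. That choice corresponds to $\varphi=\kappa e^{-st}$, so that $R_A=\kappa K(\theta z)$ and $R_B=\kappa K(z)$. Equation (3.1) follows, and choosing $\kappa K(z)=R_B$ gives Eq. (3.2).

### C. Proof that $\chi_A\ge\chi_B$

Measure $t$ in units of the central thickness, and define

$$
f(t)=\int_0^{1-t}u(t+u)e^{-zu}du,\qquad
m(z)=\int_0^1 f\,dt=\frac12\int_0^1u(1-u^2)e^{-zu}du,
$$

$$
X(z,y)=\frac1{m(z)}\int_0^1f(t)\cos yt\,dt .
$$

With $y=|k|\tau_B$, $y'=\theta y$ and $z'=\theta z$, we must prove

$$
X(z',y')\ge X(z,y)\qquad\text{for }\theta\le\tfrac12,\quad z\le2,\quad z'\le\tfrac23 . \tag{3.6}
$$

We have $f(1)=f'(1)=0$ and $f''=[1-(1+z)(1-t)]e^{-z(1-t)}$. Two integrations by parts give

$$
y^2m(z)X(z,y)=\int_0^1f''(1-\cos yt)\,dt=\alpha(z)-h\sin(y+\delta)+\epsilon, \tag{3.7}
$$

where

$$
\alpha(z)=e^{-z}-\int_0^1ue^{-zu}du,\qquad h=\frac{\sqrt{1+y^2}}{y^2+z^2},
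$$

$$
\delta=\arctan\frac1y+2\arctan\frac zy,\qquad
\epsilon=e^{-z}\,\frac{(1+z-z^2)y^2-z^2(1+z+z^2)}{(y^2+z^2)^2}.
$$

Always $\epsilon\le1/y^2$. At the point $(z',y')$ with $y'\ge1$, we have $\epsilon\ge0$ and $0<\delta\le7/(3y')$.

We need the values $\alpha(2/3)=0.1887$, $\alpha(4/3)=0.0471$ and $m(2/3)=0.0886$, together with four facts.

**(i)** The function $-\alpha'=e^{-z}[1-\int_0^1u^2e^{z(1-u)}du]$ is positive and decreasing on $[0,2]$. Indeed, the integral increases with $z$ and is at most $(e^2-5)/4<1$.

**(ii)** On $[0,2/3]$ we have $\alpha\ge2m$. Indeed, $e^z(\alpha-2m)=1-\int_0^1(2u-u^3)e^{z(1-u)}du$ decreases and is positive at $z=2/3$.

**(iii)** The function $m$ is log-convex, with $m(0)=1/8$ and $m'(0)=-1/15$. Hence $-m'/m\le8/15$. The positive part of $f''$ has integral at most $1/[2(1+z)]$, so Eq. (3.7) gives

$$
X(z,y)\le\frac{8e^{8z/15}}{(1+z)y^2}\le\frac8{y^2}\le\frac2{y'^2}\qquad(z\le2). \tag{3.8}
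$$

**(iv)** The distribution $f/m$ moves stochastically to larger $t$ as $z$ increases. To see this, regard $u(t+u)e^{-zu}$ as a joint weight on $t+u\le1$. Increasing $z$ moves $u$ to smaller values, and the cumulative distribution of $t$ at fixed $u$, $(t^2+2ut)/(1-u^2)$, increases with $u$. Using also $e^{-2u/3}\le1-0.48u$ on $[0,1]$, we find

$$
\langle t^2\rangle_{z'}\le\langle t^2\rangle_{2/3}\le\frac{1/72-0.48/210}{m(2/3)}<\frac17 . \tag{3.9}
$$

Four regions now cover all $y$.

*Region 1: $y\le\pi$.* The function $\cos yt$ decreases on $[0,1]$. Equation (3.6) follows from (iv) and $\theta<1$.

*Region 2: $y\ge\pi$ and $y'\le\pi$.* Equation (3.9) gives $X(z',y')\ge1-y'^2/14$. This exceeds $8/\pi^2$ for $y'\le\pi/2$, and it exceeds $2/y'^2$ for $\pi/2\le y'\le\pi$. Equation (3.8) completes this case.

*Region 3: $\pi\le y'\le5.8$.* Here $\pi<y'+\delta<2\pi$, so the sine in Eq. (3.7) is negative. By (ii), $X(z',y')\ge2/y'^2$, and Eq. (3.8) applies again.

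*Region 4: $y'\ge5.8$.* By (iii),

$$
\theta^2\,m(z')/m(z)\le\theta^2e^{8(z-z')/15}<0.36 .
$$

For $\theta\le1/3$, the middle expression is at most $e^{16/15}/9$. For $1/3\le\theta\le1/2$, it is at most $\theta^2e^{(16/45)(1/\theta-1)}\le e^{16/45}/4$.

At $(z,y)$ we have $y\ge11.6$, so $h+\epsilon\le1.1/y\le0.55/y'$. By (i), $\alpha(z)\le\alpha(2z')$. At $(z',y')$ we have $h\le1.015/y'$. Let $j=\max\{0,\sin(y'+\delta)\}$. Then

$$
y'^2m(z')\,[X(z',y')-X(z,y)]\ge\alpha(z')-0.36\,\alpha(2z')-\frac{1.015\,j+0.198}{y'} .
$$

By (i), $\alpha(z')-0.36\,\alpha(2z')$ decreases with $z'$, and it exceeds $0.171$ at $z'=2/3$. On the intervals $[5.8,6.7]$, $[6.7,7.1]$ and $[7.1,\infty)$, we have $j\le0.70$, $0.92$ and $1$, respectively. The last fraction is below $0.171$ on each of them. This proves Eq. (3.6) and Theorem 1. ∎

## IV. SEA-QUARK AND GLUON DISTRIBUTIONS

At leading order, Theorem 1 applies separately to the small-$x$ sea and to the gluon. When Eq. (2.6) holds, we can also allow diffuse nuclear surfaces and bound the ratios from both sides. Define

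$$
\Delta_A(s)=1-\int_0^\infty w_Ae^{-st}dt=s\int_0^\infty W_Ae^{-st}dt .
$$

**Theorem 2.** *Assume Eq. (2.6) with $\bar s>0$, and let $w_A/w_B$ be nonincreasing. Define $s_1$ and $s_2$ by*

$$
\Delta_B(s_1)=\frac{\bar s}{s_2}\,\Delta_B(s_2)=1-R_B .
$$

*Then the following bounds hold, and neither can be improved:*

$$
\boxed{\Delta_A(s_1)\le1-R_A\le\frac{\bar s}{s_2}\,\Delta_A(s_2).} \tag{4.1}
$$

*The hypothesis on $w_A/w_B$ holds for uniform spheres of any densities with $\tau_A\le\tau_B$. It also holds for Woods–Saxon densities $\rho_0/[1+e^{(r-c)/a}]$, provided neither $c/a$ nor $\rho_0a$ is larger for $A$ than for $B$.*

*Proof of the bounds.* The ratio $\Delta_A'/\Delta_B'$ is the mean of $w_A/w_B$ with weight $t\,w_Be^{-st}$. Its derivative in $s$ is minus the covariance of $t$ and $w_A/w_B$, and so is nonnegative. Thus $\Delta_A$ is a convex function of $\Delta_B$. Jensen's inequality for $\mu$ gives the left bound.

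Next put $E_A=\Delta_A/s$. The ratio $W_A/W_B$ is a tail average of $w_A/w_B$, so it is also nonincreasing. The same argument shows that $E_A'/E_B'$ is nondecreasing in $s$. Since $E_B$ decreases, $E_A$ is a concave function of $E_B$. Jensen's inequality for the probability measure $s\,d\mu/\bar s$ gives the right bound. This bound increases with $\bar s$, because $s_2$ and $E_A(s_2)/E_B(s_2)$ do. An upper limit on $\sigma_2$ is therefore sufficient input.

*Optimality.* Concavity of $\Delta_B$ gives $1-R_B\le\Delta_B(\bar s)$, and hence

$$
s_1\le\bar s\le s_2 . \tag{4.2}
$$

The right bound is attained by placing weight $\bar s/s_2$ at $s_2$ and the rest at zero. The left bound is approached by placing almost all the weight near $s_1$, while a vanishing weight at large $s$ supplies the rest of $\bar s$.

*Geometry.* For spheres, $w_A/w_B\propto(\tau_A^2-t^2)/(\tau_B^2-t^2)$ for $t<\tau_A$, which is nonincreasing. For a Woods–Saxon density, set $\beta=b/a$ and $\xi=(b-c)/a$. Writing the density as a superposition of uniform spheres gives

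$$
T=2\rho_0a\,I,\qquad I=\int_0^\infty P(\xi+u)\sqrt{u(2\beta+u)}\,du,\qquad P(u)=\frac1{4\cosh^2(u/2)} .
$$

The logarithmic slope of the thickness is

$$
\Lambda\equiv-\frac{d\ln T}{d\ln b}
=\beta\,\frac{\int_0^\infty P(\xi+u)\,[u(2+u/\beta)]^{-1/2}du}{\int_0^\infty P(\xi+u)\,[u(2+u/\beta)]^{1/2}du}.
$$

This increases with $\beta$ at fixed $\xi$. It also increases with $\xi$ at fixed $\beta$. Indeed, $\beta^2/\Lambda$ is the mean of $u(2\beta+u)$ with weight $P(\xi+u)[u(2\beta+u)]^{-1/2}$. Its $\xi$ derivative is the covariance of this increasing function with the decreasing function $P'/P$.

Now compare the two nuclei at equal thickness $t$, so that $I_B\le I_A$.

- As a function of $(\beta,c/a)$, $I$ decreases in $\beta$ and increases in $c/a$. Hence $\beta_B\ge\beta_A$.
- As a function of $(\beta,\xi)$, $I$ increases in $\beta$ and decreases in $\xi$. Hence $\xi_B\ge\xi_A$.

It follows that $\Lambda_B\ge\Lambda_A$. Since $w\propto b^2$,

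$$
\frac{d\ln(w_A/w_B)}{d\ln t}=\frac2{\Lambda_B}-\frac2{\Lambda_A}\le0 .\qquad∎
$$

The measure attaining the right bound is the color-fluctuation ansatz of Ref. [5]. Once tuned to lead, that ansatz therefore gives the largest shadowing allowed in lighter nuclei for the given $\sigma_2$.

To illustrate the bounds, we use uniform spheres with rms charge radius $r$, so that $\tau_A=9A/(10\pi r^2)$. Lead has $r=5.50$ fm and $\tau=1.970$ fm$^{-2}$. For the gluon we take $R_{\rm Pb}=0.61$, the central value inferred at leading order from $J/\psi$ photoproduction at $x\approx10^{-3}$ [16]. The sea value $R_{\rm Pb}=0.70$ and the limit $\sigma_2\le30$ mb are illustrative inputs. The pair $(s_1\tau_{\rm Pb},s_2\tau_{\rm Pb})$ is then $(1.49,5.67)$ for the gluon and $(1.04,8.03)$ for the sea.

| Nucleus | $r$ (fm) | $\theta$ | Gluon ratio ($R_{\rm Pb}=0.61$) | Sea ratio ($R_{\rm Pb}=0.70$) |
|---|---|---|---|---|
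| $^4$He | 1.68 | 0.206 | 0.87–0.92 | 0.88–0.94 |
| $^{12}$C | 2.47 | 0.286 | 0.80–0.87 | 0.83–0.91 |
| $^{16}$O | 2.70 | 0.319 | 0.78–0.85 | 0.81–0.89 |
| $^{40}$Ca | 3.48 | 0.480 | 0.71–0.78 | 0.76–0.84 |
| $^{118}$Sn | 4.64 | 0.797 | 0.64–0.67 | 0.72–0.75 |

Each interval contains every model of the form (2.6) with these inputs. Input errors and geometrical uncertainties are not included, and the optical limit is crude for helium.

The lower ends of the intervals rely on $q=0$. For helium, carbon and oxygen, Theorem 1 shows that the upper ends survive at any coherence length, if the nucleus is represented by a spheroid with the same thickness function and the density of lead. Allowing $\eta=0.17$ moves the oxygen gluon limit from 0.85 to 0.87. With the radii $\propto A^{1/3}$ of Ref. [2] and $\eta=0$, the limit is 0.81.

We next consider $Q^2$ evolution. Leading-order DGLAP evolution is linear, independent of the nucleus, and preserves positivity. An evolved isoscalar ratio is therefore an average of input ratios over flavors and $x'\ge x$, with the same nonnegative weights for $A$ and $B$. Equation (3.1) is linear at fixed $z$, so it holds at all higher scales if it holds for these inputs. If inputs of total weight $\omega$ violate it by at most $d$, the evolved violation is at most $\omega d$.

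The inputs need not all arise from multiple scattering. For oxygen and lead, with $z=1.49$ and $\eta=0$, Eq. (3.1) reads

$$
R_{\rm O}-1\le0.047+0.52\,(R_{\rm Pb}-1). \tag{4.3}
$$

Any antishadowing or EMC effect satisfies this if it is at most 20% in lead and 0.3 to 0.75 times as large in oxygen.

The bound also gives a consistency test for global fits. Within its assumptions, less than 10% shadowing in oxygen requires $R_{\rm Pb}>0.71$ at the same $x$ and $Q^2$, or $R_{\rm Pb}>0.68$ for $\eta=0.17$. We have not applied this test to the published grids.

## V. DEUTERON

Measured ratios are usually normalized to the deuteron. For $q=\eta=0$ and zero interaction range, Glauber's double-scattering formula [17] and Eq. (4.2) give

$$
1-R_D=\frac{\bar s\,\langle r_{pn}^{-2}\rangle}{4\pi}\ge\frac{s_1\,\langle r_{pn}^{-2}\rangle}{4\pi}. \tag{5.1}
$$

At fixed $\sigma_2$, dividing the limits on $R_A$ by $R_D$ gives optimal intervals for the ratios $S_A/S_D$ and $G_A/G_D$ studied in Ref. [2].

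Deuteron shadowing is known to affect the Gottfried sum [18]. The correction is

$$
\delta I_G=-2\int\frac{dx}{x}\,(1-R_D)\,F_2^N ,
$$

which Ref. [2] estimated as $-0.013$ for $x>0.004$. Equation (5.1) bounds the integrand at smaller $x$ using the heavy-nucleus ratio alone. For $R_{\rm Pb}\le0.70$ we have $s_1\ge0.527$ fm$^2$. With a typical value $\langle r_{pn}^{-2}\rangle=0.3$ fm$^{-2}$, each unit of $\ln(1/x)$ in the fully coherent region lowers the sum by at least $0.025\,F_2^N$. For $F_2^N\approx0.5$, one such unit is comparable to the whole correction of Ref. [2].

## VI. SUMMARY

We have replaced single-model predictions for the mass-number dependence of sea-quark and gluon shadowing by optimal inequalities.

Theorem 1 shows that shadowing in a heavy nucleus forces a definite minimum of shadowing in a light one, for any diffractive spectrum, couplings and coherence lengths. It is proved for equal uniform densities in the stated range. Theorem 2 gives the exact allowed interval at long coherence length. It covers Woods–Saxon nuclei and includes the leading-twist, dipole, fan-diagram and BK descriptions in that limit. In our examples, the remaining freedom in multiple scattering is at most about $\pm0.04$.

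The bounds need one heavy-nucleus ratio as input, and they do not predict the medium-$x$ modification. Diffuse surfaces combined with finite coherence length, nucleon correlations, and evolution beyond leading order are not covered. Comparisons of proton–oxygen with proton–lead data, and measurements at the Electron-Ion Collider, can test the results.
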